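\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ud}{{\rm d}}
\newcommand{\lev}{L\'{e}vy }

\title[Optimal dividends under exponential utility]{On the optimal dividend problem under exponential utility for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a company that maximizes the expected exponential utility of its total discounted dividends until ruin. The surplus is a \lev process whose downward jumps have a log-convex \lev tail and whose large upward jumps have a finite mean. We prove that the certainty equivalent is concave in the initial surplus, and that it is optimal to reflect the surplus at a finite, deterministic, time-dependent barrier. For Brownian motion, where the optimality of a barrier was known only under an unproved hypothesis, we also show that the barrier is continuous and converges to de Finetti's barrier.

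\noindent \textbf{Key words:} \lev processes; optimal dividends; exponential utility; barrier strategies; log-convexity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{risk-averse} version of de Finetti's dividend problem. A company pays dividends out of a surplus driven by a \lev process until it is ruined. Its shareholders rank strategies by the expected exponential utility of the net present value (NPV) of all payments. The question is whether it is optimal to pay out exactly the excess of the surplus over a barrier.

The risk-neutral problem of de Finetti \cite{dF}, in which the expected NPV is maximized, is well understood. A constant barrier is optimal for Brownian motion \cite{AT,JPS}. For spectrally negative \lev processes, Avram et al.\ \cite{APP} expressed the value of a barrier strategy through scale functions, and Loeffen \cite{L} proved its optimality when the \lev density is completely monotone. This condition was relaxed to a log-convex density in \cite{KRS} and to a log-convex tail by Loeffen and Renaud \cite{LR}. Some condition on the jumps is needed, as an example of Azcue and Muler \cite{AM} shows.

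The expected NPV ignores the variability of the payments, and Gerber and Shiu \cite{GS} posed the problem of maximizing the expected utility of the NPV instead. Under exponential utility, discounting makes the effective risk aversion decay over time, so that one expects a moving barrier. Grandits et al.\ \cite{GHSZ} studied the Brownian case. They showed that a time-dependent barrier is optimal \emph{provided that} a certain integral equation has a solution, and they left this hypothesis unproved. B\"auerle and Ja\'skiewicz \cite{BJ} treated the problem in discrete time, where they obtained an optimal time-dependent band strategy. For the Brownian model with bounded dividend rates, Eisenberg and Kr\"uhner \cite{EK} estimated the suboptimality of given strategies. As far as we know, the optimality of a barrier in continuous time has remained open, even for Brownian motion.

Here we settle this question for every level of risk aversion, under the log-convex tail condition of \cite{LR} on the downward jumps. The drift and the Gaussian coefficient are arbitrary, and the upward jumps are subject only to a first moment condition. The result covers Brownian motion, the dual model, and the Cram\'er--Lundberg model with exponential, hyperexponential or Pareto claims, with or without a Brownian perturbation.

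Our plan is taken from the study of refracted-reflected processes by P\'erez and Yamazaki \cite{PY}, which builds on Kyprianou and Loeffen \cite{KL}. They first work with paths of bounded variation, sort the jumps by the region in which they land, and reduce the resulting integrals by simplifying formulae. They then reach the general case by a pathwise approximation of the controlled process. We apply this plan to a shape property of the value function. Our bounded variation models are lattice random walks (see \cite{MVJ} for a related discretization), and our simplifying formulae involve an exponentially tilted tail in place of scale functions. The Brownian case is also obtained in this way.

The main obstacle is that the problem is not homogeneous in time, so that no explicit candidate for the value function is available for verification. We show instead that the minimal Laplace transform of the NPV is log-convex in the initial surplus. Ruin does not preserve this property in general. It turns out, however, that the property propagates together with a second one, which compares the marginal values of the surplus at consecutive times.

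The remaining sections proceed as follows. Section \ref{sec_model} sets up the problem and the approximation. Section \ref{sec_identities} derives the simplifying formulae, and Section \ref{sec_walk} uses them to solve the problem for random walks. Section \ref{sec_main} contains the main result, Theorem \ref{thm_main}. In Section \ref{sec_barrier}, we show that the barrier is finite and describe it further in the Brownian case. The proofs of the approximation results are in the appendix.

\section{Dividend strategies for L\'evy processes}\label{sec_model}

\subsection{The surplus process}
Let $X$ be a \lev process with $X_0=X_{0-}=0$, relative to a filtration $(\mathcal{F}_t)_{t\geq0}$ satisfying the usual conditions. We write $\E[e^{iuX_t}]=e^{t\Psi(u)}$, where
\[
\Psi(u)=i\mu u-\frac{\sigma^2}{2}u^2+\int_{\R}\big(e^{iuz}-1-iuz1_{\{|z|\leq1\}}\big)\Pi(\ud z),
\]
and we set $N(z):=\Pi((-\infty,-z))$ for $z>0$. Our standing assumption is
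\[
\mathrm{({\bf H})}\qquad N \text{ is log-convex on $(0,\infty)$ or identically zero, and } \int_{(1,\infty)}z\,\Pi(\ud z)<\infty.
\]
Fix a discount rate $q>0$ and let $\overline{X}_t:=\sup_{s\leq t}X_s$. By the second part of ({\bf H}),
\[
C_0:=\E\Big[\int_0^\infty qe^{-qt}\,\overline{X}_t\,\ud t\Big]<\infty .
\]

\subsection{The optimization problem}
Let $x\geq0$ be the initial surplus. A \emph{strategy} is a nondecreasing, right-continuous, adapted process $L$ such that $L_{0-}=0$ and
\begin{equation}\label{admissible}
L_t-L_{t-}\leq(x+X_t-L_{t-})^+,\qquad t\geq0 .
\end{equation}
The controlled surplus, the time of ruin and the NPV of the dividends are
\[
U_t:=x+X_t-L_t,\qquad \tau:=\inf\{t\geq0:U_t<0\},\qquad D:=\int_{[0,\tau]}e^{-qt}\,\ud L_t,
\]
with $\inf\varnothing=\infty$. For a risk aversion $\gamma>0$, maximizing $\E[(1-e^{-\gamma D})/\gamma]$ amounts to finding
\[
F(\gamma,x):=\inf_L\E\big[e^{-\gamma D}\big].
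\]
The certainty equivalent is $-\gamma^{-1}\log F(\gamma,x)$. We put $F(\gamma,x):=1$ for $x<0$.

Every strategy satisfies $L_{t\wedge\tau}\leq x+\overline{X}_t$, so that $\E[D]\leq x+C_0$. Since the amount $x$ can be paid at time zero, Jensen's inequality gives
\begin{equation}\label{apriori}
e^{-\gamma(x+C_0)}\leq F(\gamma,x)\leq e^{-\gamma x},\qquad x\geq0 .
\end{equation}

\subsection{Barrier strategies}
Given a lower semicontinuous function $b:[0,\infty)\to[0,\infty]$, the \emph{barrier strategy} at $b$ is
\begin{equation}\label{barrier}
L^b_t:=\sup_{0\leq s\leq t}\big(x+X_s-b(s)\big)^+,\qquad t\geq0 .
\end{equation}
It reflects the surplus at $b$. We denote its NPV by $D^b$.

\begin{lemma}\label{lem_barrier}
The process $L^b$ is a strategy. Moreover, there is a countable set $S\subset\{b<\infty\}$ such that every $s\in\{b<\infty\}\setminus S$ is a limit, both from the left and from the right, of points $r\in S$ with $b(r)\to b(s)$.
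\end{lemma}
\begin{proof}
This is proved in Appendix \ref{app_barrier}.
\end{proof}

\subsection{Approximation by random walks}
Let $\N:=\{0,1,2,\dots\}$. For an integer-valued random variable $\xi$, put $\nu(j):=\p(\xi<-j)$. The lattice counterpart of ({\bf H}) is
\[
\mathrm{({\bf H}')}\qquad \xi\text{ is bounded from above, and }\ \nu(j+1)^2\leq\nu(j)\nu(j+2)\ \text{ for all } j\in\N .
\]

\begin{proposition}\label{prop_walks}
There are time steps $h_n\to0$ and, for each $n\geq1$, i.i.d.\ variables $\xi^{(n)}_1,\xi^{(n)}_2,\dots$ satisfying $\mathrm{({\bf H}')}$, such that the processes
\[
X^{(n)}_t:=\frac1n\sum_{1\leq i\leq t/h_n}\xi^{(n)}_i
\]
can be realized on one probability space with a copy of $X$ so that the following hold.
\begin{itemize}
\item[(i)] Almost surely, whenever $t_n\to t<\infty$, the sequence $X^{(n)}_{t_n}$ is bounded and its limit points belong to $\{X_{t-},X_t\}$.
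\item[(ii)] We have $\E[\sup_{s\leq t}X^{(n)}_s]\leq C(1+t)$, where $C$ does not depend on $n$ or $t$.
\end{itemize}
\end{proposition}
\begin{proof}
This is proved in Appendix \ref{app_walks}.
\end{proof}

The next result plays the role of Proposition 2.1 of \cite{PY}. It requires very little of the barriers, whose regularity we do not know in advance.

\begin{proposition}\label{prop_stability}
Let $b$ and $S$ be as in Lemma \ref{lem_barrier}, and let $0\leq x_n\to x$. Let $b_n:[0,\infty)\to[0,\infty]$ be constant on each interval $[ih_n,(i+1)h_n)$, and suppose that
\begin{equation}\label{epi}
\liminf_{n}b_n(t_n)\geq b(t)\ \text{ whenever } t_n\to t,\qquad \limsup_n b_n(s)\leq b(s)\ \text{ for } s\in S .
\end{equation}
Let $D_n$ be the NPV until ruin of \eqref{barrier} with $(x,X,b)$ replaced by $(x_n,X^{(n)},b_n)$. Then
\[
\E\big[e^{-\gamma D^b}\big]\leq\liminf_n\E\big[e^{-\gamma D_n}\big].
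\]
The same statement holds along any subsequence.
\end{proposition}
\begin{proof}
This is proved in Appendix \ref{app_stability}.
\end{proof}

\section{Some identities for random walks}\label{sec_identities}

In this section and the next, $\xi$ satisfies $\mathrm{({\bf H}')}$ and the surplus is an integer. Let $\mathcal{C}$ be the set of functions $f:\Z\to[0,1]$ that equal $1$ on the negative integers. For $f\in\mathcal{C}$ and $\theta>0$, define $\cP f,\cM_\theta f\in\mathcal{C}$ by
\[
\cP f(x):=\E[f(x+\xi)],\qquad \cM_\theta f(x):=\min_{0\leq y\leq x}e^{-\theta y}f(x-y),\qquad x\in\N .
\]
These describe one step of the walk and one optimal payment, respectively. Note that $e^{\theta x}\cM_\theta f(x)$ is the running minimum of $e^{\theta x}f(x)$ on $\N$. For $k\geq0$, we also let
\[
\nabla_kf(x):=e^kf(x+1)-f(x),\qquad \nu_k(j):=e^{kj}\nu(j).
\]
Thus $e^{kx}\nabla_kf(x)$ is the increment of $e^{kx}f(x)$. The tilted tail $\nu_k$ is log-convex, and hence convex, on $\N$.

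Fix $k\geq0$. For $a\in\N\cup\{\infty\}$, let $e_a\in\mathcal{C}$ be given by $e_a(x):=e^{-kx}1_{\{x<a\}}$ on $\N$. The following formulae combine the jumps that cause ruin with those that land in $[0,a)$. Only the tail of the downward jumps remains, and it has nonnegative coefficients.

\begin{lemma}\label{lem_identity}
For $x\in\N$, we have
\begin{itemize}
\item[(i)] $\displaystyle e^{kx}\cP e_a(x)=\nu_k(x-a)+(e^k-1)\sum_{i=1}^a\nu_k(x-i)$ for $0\leq a\leq x$,
\item[(ii)] $\displaystyle e^{kx}\cP e_\infty(x)=\E\big[e^{-k\xi}1_{\{\xi\geq0\}}\big]+\nu(0)+(e^k-1)\sum_{j=0}^{x-1}\nu_k(j)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\geq1$, we have $e^{kj}\p(\xi=-j)=e^k\nu_k(j-1)-\nu_k(j)$. Therefore
\[
e^{kx}\cP e_a(x)=\nu_k(x)+\sum_{j=x-a+1}^{x}\big(e^k\nu_k(j-1)-\nu_k(j)\big),
\]
and (i) follows by telescoping. For (ii), take $a=x$ in (i) and add the contribution of $\{\xi\geq0\}$.
\end{proof}

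The next lemma is the only place where the log-convexity of $\nu$ is used.

\begin{lemma}\label{lem_crossing}
Let $f\in\mathcal{C}$ be such that $\phi(y):=e^{ky}f(y)$ is convex on $\N$, and let $x\in\N$. If $\nabla_kf(x)\geq0$ and $\nabla_k\cP f(x)\geq0$, then $\nabla_k\cP f(x+1)\geq0$.
\end{lemma}
\begin{proof}
Let $a$ be the smallest $y\in\N$ with $\phi(y+1)\geq\phi(y)$, so that $a\leq x$. Put $w_0:=1-\phi(0)$ and $w_i:=\phi(i-1)-\phi(i)$ for $1\leq i\leq a$. These weights are nonnegative and their sum is $1-\phi(a)$. The function $\phi_+(y):=\phi(y\vee a)-\phi(a)$ is convex and nondecreasing on all of $\Z$, and
\[
f(y)=\sum_{i=0}^aw_ie_i(y)+\phi(a)e_\infty(y)+e^{-ky}\phi_+(y),\qquad y\in\Z .
\]
By Lemma \ref{lem_identity}, there are constants $c,c_0,\dots,c_a\geq0$ such that $e^{ky}\nabla_k\cP f(y)=A(y)+R(y)$ for all $y\geq a$, where
\begin{align*}
A(y)&:=\sum_{i=0}^ac_i\big(\nu_k(y-i+1)-\nu_k(y-i)\big)+c\,\nu_k(y),\\
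R(y)&:=\E\big[e^{-k\xi}\big(\phi_+(y+\xi+1)-\phi_+(y+\xi)\big)\big].
\end{align*}
The last expectation is a finite sum, and $R$ is nonnegative and nondecreasing. We claim that
\begin{equation}\label{claimA}
A(x+1)\geq A(x)\wedge0 .
\end{equation}

If $\nu_k(x+1)\geq\nu_k(x)$, then $A(x+1)\geq A(x)$ by the convexity of $\nu_k$. Otherwise $\nu_k(x)>0$, and the ratios $\lambda_j:=\nu_k(j+1)/\nu_k(j)$ satisfy $0\leq\lambda_j\leq\lambda_x<1$ for $0\leq j\leq x$. For such $j$, log-convexity gives $\nu_k(j+2)\geq\lambda_j\nu_k(j+1)$, and so
\[
\nu_k(j+2)-\nu_k(j+1)\geq\lambda_j\big(\nu_k(j+1)-\nu_k(j)\big)\geq\lambda_x\big(\nu_k(j+1)-\nu_k(j)\big).
\]
Together with $\nu_k(x+1)=\lambda_x\nu_k(x)$, this yields $A(x+1)\geq\lambda_xA(x)$. Hence \eqref{claimA} holds in both cases. Finally,
\[
A(x+1)+R(x+1)\geq\big(A(x)+R(x)\big)\wedge R(x)\geq0 . \qedhere
\]
\end{proof}

\section{The case of random walks}\label{sec_walk}

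We begin with a finite horizon. The index $m$ below counts the remaining periods, so that discounting corresponds to a nondecreasing sequence of risk aversions.

\begin{theorem}[Finite horizon]\label{thm_walk}
Let $0=\theta_0<\theta_1\leq\theta_2\leq\cdots$, and define $f_0:=1$ and $f_m:=\cM_{\theta_m}\cP f_{m-1}$. For each $m\geq1$,
\begin{itemize}
\item[(a)] $f_m$ is log-convex on $\N$;
\item[(b)] there is $\beta_m\in\N\cup\{\infty\}$ such that $f_m(x)=e^{-\theta_m(x-\beta_m)^+}\cP f_{m-1}(x\wedge\beta_m)$ on $\N$;
\item[(c)] $x\mapsto e^{\theta_mx}(f_{m-1}(x)-f_m(x))$ is nondecreasing on $\Z$.
\end{itemize}
\end{theorem}
\begin{proof}
All the functions $f_m$ and $g_m:=\cP f_m$ are strictly positive. Consider the statement
\begin{itemize}
\item[(d)] $g_m(0)\leq f_m(0)$, and $\nabla_kg_m(x)\leq\nabla_kf_m(x)$ whenever $k\geq\theta_m$, $x\in\N$ and $\nabla_kf_m(x)<0$.
\end{itemize}
For $m=0$, both (a) and (d) hold because $f_0=g_0=1$. The induction has two steps.

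(i) Suppose that (a) and (d) hold for some $m\geq0$. We prove (a), (b) and (c) for $m+1$. Write $\theta:=\theta_{m+1}$, and let $k\geq\theta$ and $x\in\N$. If $\nabla_kg_m(x)\geq0$, then (d) forces $\nabla_kf_m(x)\geq0$. By (a), the function $e^{ky}f_m(y)$ is convex on $\N$. Lemma \ref{lem_crossing} therefore gives $\nabla_kg_m(x+1)\geq0$.

In terms of $s(x):=\log(g_m(x)/g_m(x+1))$, we have shown that $s(x)\leq k$ implies $s(x+1)\leq k$ for every $k\geq\theta$. In other words,
\begin{equation}\label{slopes}
x\mapsto s(x)\vee\theta\quad\text{is nonincreasing on }\N .
\end{equation}
Let $\beta_{m+1}:=\inf\{x\in\N:s(x)\leq\theta\}$. By \eqref{slopes}, $e^{\theta x}g_m(x)$ decreases up to $\beta_{m+1}$ and is nondecreasing afterwards. Taking its running minimum proves (b). It follows that $\log(f_{m+1}(x)/f_{m+1}(x+1))=s(x)\vee\theta$, and so \eqref{slopes} also proves (a).

Property (c) for $m+1$ says that $\nabla_\theta f_{m+1}\leq\nabla_\theta f_m$ on $\Z$. For $x\leq-2$ the two sides agree. For $x=-1$ the inequality follows from $f_{m+1}(0)=g_m(0)\leq f_m(0)$. For $x\geq0$, we have $\nabla_\theta f_{m+1}(x)=\nabla_\theta g_m(x)\wedge0$. This is at most $\nabla_\theta f_m(x)$, trivially if the latter is nonnegative, and by (d) otherwise.

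(ii) Suppose that (b) and (c) hold for some $m\geq1$. We prove (d) for the same $m$. Let $k\geq\theta_m$. The function in (c) vanishes on the negative integers, and hence is nonnegative. It follows that $W(x):=e^{kx}(f_{m-1}(x)-f_m(x))$ is nonnegative and nondecreasing on $\Z$. The same is then true on $\N$ of
\[
e^{kx}\big(g_{m-1}(x)-g_m(x)\big)=\E\big[e^{-k\xi}W(x+\xi)\big].
\]
Thus $g_m(0)\leq g_{m-1}(0)=f_m(0)$, and $\nabla_kg_m\leq\nabla_kg_{m-1}$ on $\N$.

For $x\geq\beta_m$, (b) gives $\nabla_kf_m(x)=(e^{k-\theta_m}-1)f_m(x)\geq0$. So if $\nabla_kf_m(x)<0$, then $x+1\leq\beta_m$, and $\nabla_kf_m(x)=\nabla_kg_{m-1}(x)\geq\nabla_kg_m(x)$. This proves (d).
\end{proof}

We now send the horizon to infinity, with a discount factor $\rho\in(0,1)$ per period.

\begin{corollary}\label{cor_walk}
For $\theta>0$, there are strictly positive functions $f(\theta,\cdot)\in\mathcal{C}$ and levels $\beta(\theta)\in\N\cup\{\infty\}$ with the following properties.
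\begin{itemize}
\item[(i)] On $\N$, the function $e^{\theta x}f(\theta,x)$ is log-convex and nonincreasing, and it is constant for $x\geq\beta(\theta)$.
\item[(ii)] We have $f(\theta,x)\leq\cP f(\rho\theta,\cdot)(x)$, with equality for $x\leq\beta(\theta)$.
\item[(iii)] We have $f(\theta,x)^a\leq f(a\theta,x)\leq f(\theta,x)$ for $a\geq1$.
\item[(iv)] Let $c_i\in\N\cup\{\infty\}$ satisfy $c_i\leq\beta(\rho^i\theta)$. Start the walk at $x\in\N$, and at each time $i\geq0$ before ruin pay the excess $\ell_i$ of the surplus over $c_i$. With $\ell_i:=0$ from ruin onwards,
\[
\E\Big[\exp\Big(-\theta\sum_{i\geq0}\rho^i\ell_i\Big)\Big]\leq f(\theta,x)+\sum_{i\geq0}\varepsilon_i,
\]
where $\varepsilon_i:=\sup_{y\in\N}\big[e^{-\rho^i\theta(y-c_i)^+}f(\rho^i\theta,y\wedge c_i)-f(\rho^i\theta,y)\big]$. If $c_i=\beta(\rho^i\theta)$, then $\varepsilon_i=0$.
\end{itemize}
\end{corollary}
\begin{proof}
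Let $f^0(\theta,\cdot):=1$ and $f^m(\theta,\cdot):=\cM_\theta\cP f^{m-1}(\rho\theta,\cdot)$. By Theorem \ref{thm_walk} with $\theta_i=\rho^{m-i}\theta$, $i\geq 1$, each $f^m(\theta,\cdot)$ is log-convex on $\N$. Choose $J\geq0$ with $\xi\leq J$. Induction on $m$ shows that $f^m$ decreases in $m$, that it satisfies (iii) by Jensen's inequality, and that
\begin{equation}\label{walk_lower}
f^m(\theta,x)\geq\exp\big(-\theta(x+\rho J/(1-\rho))\big),\qquad x\in\N .
\end{equation}
The limit $f$ is log-convex, satisfies (iii) and \eqref{walk_lower}, and solves $f(\theta,\cdot)=\cM_\theta\cP f(\rho\theta,\cdot)$.

Thus $e^{\theta x}f(\theta,x)$ is convex and is the running minimum of $e^{\theta x}\cP f(\rho\theta,\cdot)(x)$. It decreases strictly up to some level $\beta(\theta)$ and is constant afterwards. A running minimum agrees with the original sequence at $0$ and after each strict decrease. This gives (i) and (ii).

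For (iv), let $Y_i$ be the surplus just before the payment at time $i$, frozen at ruin, and let
\[
Z_i:=\exp\Big(-\theta\sum_{j<i}\rho^j\ell_j\Big)f(\rho^i\theta,Y_i).
\]
The equality in (ii) gives $\E[Z_{i+1}]\leq\E[Z_i]+\varepsilon_i$. Since $Y_i\leq x+iJ$, \eqref{walk_lower} shows that $f(\rho^i\theta,Y_i)\to1$. Bounded convergence now gives the inequality, and the last assertion follows from (i).
\end{proof}

\begin{remark}
By (i) and (ii), the process $Z$ is a submartingale under any dividend policy. Hence the barriers $\beta(\rho^i\theta)$ are optimal. Under $\mathrm{({\bf H}')}$, a single barrier can therefore replace the bands of \cite{BJ}.
\end{remark}

\section{Optimality of barrier strategies}\label{sec_main}

We return to the \lev process $X$ and define
\begin{equation}\label{def_B}
B(\gamma):=\inf\big\{x\geq0:\ y\mapsto e^{\gamma y}F(\gamma,y)\text{ is constant on }[x,\infty)\big\},\qquad\gamma>0 .
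\end{equation}
This is the level above which the certainty equivalent has slope one. It is finite by Proposition \ref{prop_finite} below, but we do not need this fact yet.

\begin{theorem}[Optimal strategy]\label{thm_main}
Assume $\mathrm{({\bf H})}$.
\begin{itemize}
\item[(a)] The function $F$ is continuous on $(0,\infty)\times[0,\infty)$. For each $\gamma>0$, the function $e^{\gamma x}F(\gamma,x)$ is log-convex and nonincreasing on $[0,\infty)$. In particular, the certainty equivalent is concave in $x$.
\item[(b)] The function $B$ is lower semicontinuous. For all $\gamma>0$ and $x\geq0$, the barrier strategy at
\[
b(t)=B(\gamma e^{-qt}),\qquad t\geq0,
\]
is optimal; that is, $F(\gamma,x)=\E[e^{-\gamma D^b}]$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We first construct a candidate for $F$. Apply Corollary \ref{cor_walk} to the $n$-th walk of Proposition \ref{prop_walks} with $\rho=e^{-qh_n}$, and call the resulting objects $f^{(n)}$ and $\beta^{(n)}$. Put
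\[
F_n(\theta,x):=f^{(n)}(\theta/n,nx),\quad x\in n^{-1}\N,\qquad B_n(\theta):=n^{-1}\beta^{(n)}(\theta/n),
\]
and extend $F_n(\theta,\cdot)$ to $[0,\infty)$ by interpolating its logarithm linearly. Then $F_n$ has values in $[0,1]$ and is convex in $x$. Since $y-y^a\leq a-1$ for $y\in[0,1]$ and $a\geq1$, Corollary \ref{cor_walk} (iii) gives
\begin{equation}\label{lipschitz}
0\leq F_n(\theta,x)-F_n(a\theta,x)\leq a-1,\qquad a\geq1 .
\end{equation}
By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $F_n$ converges locally uniformly on $(0,\infty)^2$ to a function $G$. Set $G(\theta,0):=G(\theta,0+)$. Then $G$ satisfies \eqref{lipschitz} and has the properties listed in (a).

Define $\widetilde B$ by \eqref{def_B} with $G$ in place of $F$. If $\theta_n\to\theta>0$ and $B_n(\theta_n)\to c<\infty$ along a subsequence, then $e^{\theta y}G(\theta,y)$ is constant on $(c,\infty)$. Hence
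\begin{equation}\label{liminfB}
\liminf_nB_n(\theta_n)\geq\widetilde B(\theta)\qquad\text{whenever }\theta_n\to\theta>0 .
\end{equation}
The same argument, with $G$ in place of $F_n$, shows that $\widetilde B$ is lower semicontinuous.

(ii) We show that $G\leq F$. Because $e^{\theta x}G(\theta,x)$ is nonincreasing,
\begin{equation}\label{pay}
G(\theta,x)\leq e^{-\theta y}G(\theta,x-y),\qquad0\leq y\leq x .
\end{equation}
Next, for $x,t>0$ and $A:=\{x+\inf_{s\leq t}X_s>0\}$, we have
\begin{equation}\label{wait}
G(\theta,x)\leq\E\big[G(\theta e^{-qt},x+X_t)1_A+1_{A^c}\big].
\end{equation}
To see this, iterate Corollary \ref{cor_walk} (ii) $\lfloor t/h_n\rfloor$ times, starting from lattice points $x_n\to x$. Almost surely on $A$, Proposition \ref{prop_walks} (i) shows that $x_n+X^{(n)}$ stays positive on $[0,t]$ for large $n$, and that $X^{(n)}_t\to X_t$. On $A^c$, bound the integrand by one. Bounded convergence gives \eqref{wait}.

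Now let $L$ be a strategy for the initial surplus $x\geq0$. We may assume that $L$ is constant after $\tau$. Fix $\eta>0$ and let $\zeta:=\inf\{t\geq0:U_t\leq-\eta/2\}$. Then $\zeta>0$ and $\zeta\geq\tau$. If $\zeta=\tau<\infty$, then $U_\tau<0$, and so $L$ does not jump at $\tau$ by \eqref{admissible}. In all cases,
\begin{equation}\label{D_zeta}
D=\int_{[0,\zeta)}e^{-qt}\,\ud L_t .
\end{equation}
For $m\geq1$, let $t_i:=i/m$ and define
\[
D^m_i:=L_0+\sum_{j=1}^ie^{-qt_j}(L_{t_j}-L_{t_{j-1}})1_{\{t_j<\zeta\}},\qquad
Z_i:=e^{-\gamma D^m_i}\Big(G(\gamma e^{-qt_i},\eta+U_{t_i})1_{\{t_i<\zeta\}}+1_{\{t_i\geq\zeta\}}\Big).
\]
We claim that $Z$ is a submartingale. On $\{t_i\geq\zeta\}$, we have $Z_{i+1}=Z_i$. On $\{t_i<\zeta\}$, apply \eqref{wait} conditionally on $\mathcal{F}_{t_i}$, with initial point $\eta+U_{t_i}>0$ and $t=1/m$. If $t_{i+1}<\zeta$, the corresponding event $A$ occurs, and we use \eqref{pay} with $y=L_{t_{i+1}}-L_{t_i}$. If $t_{i+1}\geq\zeta$, we bound the integrand in \eqref{wait} by one. This gives $Z_i\leq\E[Z_{i+1}|\mathcal{F}_{t_i}]$, as claimed.

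Using \eqref{pay} once more at time zero, we obtain $G(\gamma,x+\eta)\leq\E[Z_0]\leq\E[e^{-\gamma D^m_\infty}]$. By \eqref{D_zeta} and Fatou's lemma, $\liminf_mD^m_\infty\geq D$. Letting $m\to\infty$ and then $\eta\downarrow0$ yields $G(\gamma,x)\leq\E[e^{-\gamma D}]$.

(iii) Fix $\gamma$ and $x$, and let $b(t):=\widetilde B(\gamma e^{-qt})$. We show that $\E[e^{-\gamma D^b}]\leq G(\gamma,x)$. Let $S$ be given by Lemma \ref{lem_barrier}, and choose finite sets $S_m$ increasing to $S$. Write $\lceil y\rceil_n:=\lceil ny\rceil/n$.

Fix $m$ and take $n$ so large that the integers $\lfloor s/h_n\rfloor$, $s\in S_m$, are distinct. Start the $n$-th walk from $\lceil x+1/m\rceil_n$. At time $ih_n$, use the barrier $B_n(\gamma e^{-qih_n})$, unless $i=\lfloor s/h_n\rfloor$ for some $s\in S_m$. In that case use
\[
B_n(\gamma e^{-qih_n})\wedge\lceil b(s)+1/m\rceil_n .
\]
Only these finitely many times contribute to the error in Corollary \ref{cor_walk} (iv). With $\theta=\gamma e^{-qih_n}$ and $c=\lceil b(s)+1/m\rceil_n$, the contribution of $s$ is at most
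\[
\sup_{y\geq c}e^{-\theta y}\big(e^{\theta c}F_n(\theta,c)-e^{\theta y}F_n(\theta,y)\big).
\]
The expression in parentheses lies in $[0,1]$. As $n\to\infty$, it tends to zero uniformly for bounded $y$, because $\theta\to\gamma e^{-qs}$ and $c\to\widetilde B(\gamma e^{-qs})+1/m$. Hence the supremum tends to zero.

We can therefore choose an increasing sequence $n=n(m)$ for which the NPV $D_n$ of this strategy satisfies
\[
\E\big[e^{-\gamma D_n}\big]\leq G(\gamma,x+1/m)+1/m .
\]
Extend its barrier to a function $b_n$ that is constant between the times $ih_n$. The first condition in \eqref{epi} follows from \eqref{liminfB} and the lower semicontinuity of $b$. The second holds by construction. Proposition \ref{prop_stability} now gives $\E[e^{-\gamma D^b}]\leq G(\gamma,x)$.

Combining (ii) and (iii), we have $F(\gamma,x)\leq\E[e^{-\gamma D^b}]\leq G(\gamma,x)\leq F(\gamma,x)$. Thus $G=F$ and $\widetilde B=B$, and all the assertions follow.
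\end{proof}

\begin{remark}\label{rem_convergence}
Every subsequential limit of $F_n$ equals $F$. Hence the whole sequence converges locally uniformly on $(0,\infty)^2$, and $F$ satisfies \eqref{lipschitz}.
\end{remark}

\begin{remark}\label{rem_neutral}
For each strategy, $-\gamma^{-1}\log\E[e^{-\gamma D}]$ increases to $\E[D]$ as $\gamma\downarrow0$. Therefore
\[
-\gamma^{-1}\log F(\gamma,x)\uparrow V_0(x):=\sup_L\E[D].
\]
In the example of \cite{AM}, which has Erlang claims, $V_0$ is not concave. Thus Theorem \ref{thm_main} (a) fails for small $\gamma$ if the condition on $N$ is dropped.
\end{remark}

\begin{corollary}\label{cor_markov}
Let $\kappa$ be a bounded stopping time such that $0\leq x+X_t\leq B(\gamma e^{-qt})$ for all $t<\kappa$. Then $F(\gamma,x)=\E[F(\gamma e^{-q\kappa},x+X_\kappa)]$.
\end{corollary}
\begin{proof}
Under the optimal strategy, neither a payment nor ruin occurs before $\kappa$. If $x+X_\kappa<0$, then $D^b=0$. Otherwise the strategy from $\kappa$ onwards is the optimal barrier strategy for the risk aversion $\gamma e^{-q\kappa}$ and the surplus $x+X_\kappa$. The claim follows from the strong Markov property.
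\end{proof}

\section{Properties of the optimal barrier}\label{sec_barrier}

Let $p(\gamma,x)$ be the right derivative of $-\log F(\gamma,\cdot)$ at $x>0$. The function $-\log F(\gamma,x)-\gamma x$ is concave and nondecreasing by Theorem \ref{thm_main}, and it has values in $[0,\gamma C_0]$ by \eqref{apriori}. Consequently,
\begin{equation}\label{p_bounds}
\gamma\leq p(\gamma,x)\leq\gamma(1+C_0/x),\qquad\text{and}\qquad p(\gamma,x)>\gamma\iff x<B(\gamma).
\end{equation}

\subsection{Finiteness}

\begin{proposition}\label{prop_finite}
Under $\mathrm{({\bf H})}$, we have $B(\gamma)<\infty$ for every $\gamma>0$.
\end{proposition}
\begin{proof}
Suppose that $B(\gamma)=\infty$. Fix $x\geq3$, let $k:=p(\gamma,x)$, and let $D_x$ be the NPV of the optimal barrier strategy for $(\gamma,x)$. The function
\[
\chi(y):=F(\gamma,x)e^{-k(y^+-x)},\qquad y\in\R,
\]
is bounded and continuous, and it is smooth on $(0,\infty)$. By log-convexity, $\chi\leq F(\gamma,\cdot)$ on $\R$.

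For small $s>0$, lower semicontinuity gives $B>x+1$ on $[\gamma,\gamma e^{qs}]$. Let $\kappa:=s\wedge\inf\{t:|X_t|\geq1\}$, and let $\mathcal{L}$ be the generator of $X$. By Corollary \ref{cor_markov}, \eqref{lipschitz} for $F$, and Dynkin's formula,
\[
F(\gamma e^{qs},x)\geq\E[\chi(x+X_\kappa)]-(e^{qs}-1)\p(\kappa<s)=F(\gamma,x)+s\mathcal{L}\chi(x)+o(s).
\]
On the other hand,
\[
F(\gamma e^{qs},x)\leq\E\big[\exp(-\gamma e^{qs}D_x)\big]=F(\gamma,x)-sq\gamma\,\E\big[D_xe^{-\gamma D_x}\big]+o(s).
\]
Hence $\mathcal{L}\chi(x)\leq-q\gamma\E[D_xe^{-\gamma D_x}]$, where
\[
\frac{\mathcal{L}\chi(x)}{F(\gamma,x)}=-\mu k+\frac{\sigma^2k^2}{2}+\int_\R\big(e^{-k(z\vee(-x))}-1+kz1_{\{|z|\leq1\}}\big)\Pi(\ud z).
\]
Dropping nonnegative terms and using \eqref{p_bounds}, we get, for all $x\geq3$,
\begin{equation}\label{two_terms}
q\gamma\frac{\E[D_xe^{-\gamma D_x}]}{F(\gamma,x)}+\int_{[-x,-1)}\big(e^{\gamma|z|}-1\big)\Pi(\ud z)\leq C_1:=1+|\mu|\gamma(1+C_0)+\Pi((1,\infty)).
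\end{equation}

Let $K:=2C_1/(q\gamma)$. The bound on the first term gives $\E[e^{-\gamma D_x}1_{\{D_x>K\}}]\leq F(\gamma,x)/2$, and so, by \eqref{apriori},
\begin{equation}\label{prob_lower}
\p(D_x\leq K)\geq\tfrac12e^{-\gamma(x+C_0)},\qquad x\geq3 .
\end{equation}
The bound on the second term, with $x\to\infty$, gives $\E[e^{-\gamma X_T}]<\infty$ for all $T>0$. Let $I_T:=-\inf_{t\leq T}X_t$, and choose $c$ with $\p(\overline X_T\leq c)\geq1/2$. By the strong Markov property,
\begin{equation}\label{inf_tail}
\p(I_T>y)\leq2\,\p(-X_T\geq y-c)=o(e^{-\gamma y}),\qquad y\to\infty .
\end{equation}

There is $T>0$ with $b(T)=B(\gamma e^{-qT})<\infty$, since otherwise the optimal strategy would pay nothing, contrary to \eqref{apriori}. If $\tau\leq T$, then $U_\tau\leq0$, and so $L^b_\tau\geq x-I_T$. If $\tau>T$, then $L^b_T\geq x-I_T-b(T)$. In both cases $D_x\geq e^{-qT}(x-I_T-b(T))$. By \eqref{inf_tail}, $\p(D_x\leq K)=o(e^{-\gamma x})$, which contradicts \eqref{prob_lower}.
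\end{proof}

\subsection{The Brownian case}
Suppose now that $\Pi=0$ and $\sigma>0$, as in \cite{GHSZ}. Ruin is immediate from $x=0$, so that $F(\gamma,0)=1$. We recall the risk-neutral solution from \cite{AT,JPS}: the function $V_0$ is concave and $C^1$, and there is $b^*\in[0,\infty)$ such that $V_0'>1$ on $(0,b^*)$ and $V_0'=1$ on $[b^*,\infty)$. When $\mu\leq0$, we have $b^*=0$.

\begin{proposition}\label{prop_BM}
In the Brownian case, $B$ is continuous on $(0,\infty)$ and $B(0+)=b^*$. Moreover, $B(\gamma)=0$ if and only if $\gamma\sigma^2\geq2\mu$. In particular, the optimal barrier $t\mapsto B(\gamma e^{-qt})$ is bounded and continuous, and it converges to $b^*$.
\end{proposition}

For $t\in\R$ and $x>0$, we write
\[
\theta_t:=e^{-qt},\qquad b(t):=B(\theta_t),\qquad u(t,x):=F(\theta_t,x),\qquad g(t,x):=p(\theta_t,x)-\theta_t .
\]
The set $O:=\{(t,x):0<x<b(t)\}$ is open, and it equals $\{g>0\}$ by \eqref{p_bounds}. On any closed rectangle in $O$, Corollary \ref{cor_markov} identifies $u$ with the solution of
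\begin{equation}\label{heat}
u_t+\tfrac{\sigma^2}{2}u_{xx}+\mu u_x=0
\end{equation}
that has the same continuous terminal and lateral data. Thus $u$ is smooth and solves \eqref{heat} in $O$. Differentiating the resulting equation for $-\log u$ in $x$, we find that
\begin{equation}\label{eq_g}
\mathcal{A}g=q\theta_t\ \text{ in }O,\qquad\text{where }\ \mathcal{A}:=\partial_t+\tfrac{\sigma^2}{2}\partial_{xx}+\big(\mu-\sigma^2p(\theta_t,x)\big)\partial_x .
\end{equation}
Part (ii) of the next lemma is the usual nondegeneracy argument for obstacle problems; see Caffarelli \cite{C}.

\begin{lemma}\label{lem_nondeg}
(i) The function $g$ is continuous on $\R\times(0,\infty)$.

(ii) Let $(t,x)\in O$, $s>t$, $0<r<x$ and $Q:=[t,s]\times[x-r,x+r]$. With $K:=\max_Q|\mu-\sigma^2p|$,
\begin{equation}\label{nondeg}
q\theta_s\leq\frac{\sigma^2+2Kr}{r^2}\max_Qg+\frac1{s-t}\max_{|y-x|\leq r}g(s,y).
\end{equation}
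\end{lemma}
\begin{proof}
(i) Here the walks of Appendix \ref{app_walks} move by $\pm1$ with probabilities $h_n(\sigma^2n^2/2+n\mu^\pm)$ and otherwise stay put. Fix $\theta$ and write $f:=f^{(n)}(\theta/n,\cdot)$. For $1\leq j\leq nB_n(\theta)$, parts (ii) and (iii) of Corollary \ref{cor_walk} give $\cP f(j)\leq f(j)$. Since $f$ is convex and decreasing, this implies
\[
\tfrac12\sigma^2n^2\big(f(j+1)-2f(j)+f(j-1)\big)\leq n|\mu|\big(f(j-1)-f(j)\big)\leq n|\mu|/j .
\]
For $j>nB_n(\theta)$, the second difference of $f$ equals $2(\cosh(\theta/n)-1)f(j)$. Letting $n\to\infty$, we see that $F(\theta,\cdot)$ has a locally Lipschitz derivative on $(0,\infty)$. Since $F$ is jointly continuous and convex in $x$, this derivative is jointly continuous.

(ii) Let $g_1$ and $g_2$ be the two maxima in \eqref{nondeg}, and put
\[
w(t',y):=g(t',y)-g_1\frac{(y-x)^2}{r^2}-g_2\frac{t'-t}{s-t},\qquad(t',y)\in Q .
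\]
If \eqref{nondeg} fails, then $\mathcal{A}w>0$ in $Q\cap O$ by \eqref{eq_g}. We have $w(t,x)>0$, while $w\leq0$ when $t'=s$, when $|y-x|=r$, and outside $O$. Hence $w$ attains its maximum at a point of $O$ with $t'<s$ and $|y-x|<r$. At this point $\mathcal{A}w\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_BM}]
(i) Since $b$ is finite and lower semicontinuous, continuity follows if we show, for all $t_0\in\R$ and $x>b(t_0)$, that $b\leq x$ near $t_0$. Let $r:=(x-b(t_0))/3$. Then $g(t_0,\cdot)=0$ on $[x-r,x+r]$. By Lemma \ref{lem_nondeg} (i), there is $\eta>0$ such that the first term on the right of \eqref{nondeg} is smaller than $q\theta_s$ for all $t<s$ in $[t_0-\eta,t_0+\eta]$. For such $t$ and $s$, Lemma \ref{lem_nondeg} (ii) gives
\begin{equation}\label{implication}
b(s)\leq x-r\ \Longrightarrow\ b(t)\leq x .
\end{equation}
It thus suffices to find $s\in(t_0,t_0+\eta]$ with $b(s)\leq x-r$.

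Suppose that there is none. Then $u$ solves \eqref{heat} in $Q_0:=(t_0,t_0+\eta)\times(0,x-r)$ and is continuous on its closure. By interior regularity, $u$ is smooth up to $\{t_0\}\times(0,x-r)$. With $k:=\theta_{t_0}$, the function $(\partial_x+k)^2u$ also solves \eqref{heat} there, and it is nonnegative by log-convexity. It vanishes at $(t_0,x-2r)$, because $x-2r>b(t_0)$. By the strong maximum principle \cite[Chapter 2]{F}, it vanishes on $Q_0$.

For each $t\in(t_0,t_0+\eta)$, the function $e^{ky}u(t,y)$ is then affine and log-convex on $(0,x-r)$, and hence constant. As $u(t,0)=1$, we get $F(\theta_t,y)=e^{-ky}$ on $Q_0$. However, $F(\cdot,y)$ is strictly decreasing for $y>0$, because an optimal strategy exists and its NPV is finite and not almost surely zero. This contradiction proves continuity.

(ii) By Remark \ref{rem_neutral} and concavity, $g(t,\cdot)/\theta_t\to V_0'-1$ locally uniformly on $(0,\infty)$ as $t\to\infty$. If $0<x<b^*$, it follows that $b(t)>x$ for large $t$. If $x>b^*$, take $0<r<x-b^*$ and $s=t+1$. The right-hand side of \eqref{nondeg} is then $o(\theta_t)$, since $K$ stays bounded by \eqref{p_bounds}. Hence $b(t)\leq x$ for large $t$, and $B(0+)=b^*$.

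(iii) The criterion for $B(\gamma)=0$ is elementary, and we include it for completeness. If $\gamma\sigma^2\geq2\mu$, then $e^{-\gamma X}$ is a submartingale. For every strategy, $L_{t\wedge\tau}\leq x+X_{t\wedge\tau}$, and so
\[
\E\Big[\exp\Big(-\gamma\int_{[0,t\wedge\tau]}e^{-qs}\,\ud L_s\Big)\Big]\geq\E\big[e^{-\gamma(x+X_{t\wedge\tau})}\big]\geq e^{-\gamma x}.
\]
Letting $t\to\infty$ gives $F(\gamma,x)=e^{-\gamma x}$, and hence $B(\gamma)=0$.

If $\gamma\sigma^2<2\mu$, choose $x>0$ with $qx<\mu-\gamma\sigma^2/2$. Pay nothing before a small time $s$, and then pay the whole surplus. This gives
\[
F(\gamma,x)\leq\E\big[\exp(-\gamma e^{-qs}(x+X_s))\big]+\p\big(\inf_{t\leq s}X_t\leq-x\big)=e^{-\gamma x}\big(1+s\gamma(qx-\mu+\gamma\sigma^2/2)+o(s)\big).
\]
Thus $e^{\gamma x}F(\gamma,x)<1=F(\gamma,0)$, and $B(\gamma)>0$.
\end{proof}

\begin{remark}
We do not use the integral equation of \cite{GHSZ}, and we make no claim about the differentiability of $B$. The continuity of $B$ in the presence of jumps, the bounded dividend rates of \cite{EK}, and non-exponential utilities are not treated here.
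\end{remark}

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem_barrier}}\label{app_barrier}
Suppose that $b(s)<\infty$ and that no sequence $r\downarrow s$, $r>s$, satisfies $b(r)\to b(s)$. Then there are rationals $\alpha<b(s)<\alpha'$ and $s'>s$ such that $s$ is the largest point of $[0,s')$ at which $b\in(\alpha,\alpha')$. Hence there are only countably many such $s$. The same holds for approximation from the left. Let $S\subset\{b<\infty\}$ be a countable set that contains all these points and over which the graph of $b$ is dense in its graph over $\{b<\infty\}$. This set has the stated property.

By the right-continuity of $X$, the supremum in \eqref{barrier} can be restricted to $(S\cap[0,t))\cup\{t\}$. Thus $L^b$ is adapted. It is right-continuous because $\limsup_{r\downarrow t}(X_r-b(r))\leq X_t-b(t)$. If it jumps at $t$, then $L^b_t=x+X_t-b(t)\leq x+X_t$, which gives \eqref{admissible}. \qed

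\subsection{Proof of Proposition \ref{prop_walks}}\label{app_walks}
We round the jumps towards zero. For $j\in\N$ and $j/n<|z|\leq(j+1)/n$, let $[z]_n:=\mathrm{sgn}(z)j/n$, except that $[z]_n:=0$ when $z>n$. Put
\[
m_n:=\int_{\{1/n<|z|\leq1\}}[z]_n\,\Pi(\ud z),\qquad a_n^\pm:=\frac{\sigma^2n^2}{2}+n(\mu-m_n)^\pm,
\]
and $h_n:=\big(n+\Pi(\{|z|>1/n\})+a_n^++a_n^-\big)^{-1}$. Define the law of $\xi^{(n)}$ by
\[
\p(\xi^{(n)}=j):=h_n\Big(\Pi(\{z:n[z]_n=j\})+a_n^+1_{\{j=1\}}+a_n^-1_{\{j=-1\}}\Big),\qquad j\neq0,
\]
with the remaining mass at zero. Then $\xi^{(n)}\leq n^2$ and
\[
\nu(j)=h_nN\big((j+1)/n\big)+h_na_n^-1_{\{j=0\}},\qquad j\in\N .
\]
Increasing the first term of a log-convex sequence preserves log-convexity, and so $\mathrm{({\bf H}')}$ holds.

Dominated convergence gives $m_n/n\to0$, and hence $(a_n^++a_n^-)/n^2\to\sigma^2$. Also, $(a_n^+-a_n^-)/n=\mu-m_n$. Therefore $\E[e^{iu\xi^{(n)}/n}]=1+h_n\Psi_n(u)$, where
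\[
\Psi_n(u)=i\mu u+\int_\R\big(e^{iu[z]_n}-1-iu[z]_n1_{\{|z|\leq1\}}\big)\Pi(\ud z)+\sum_\pm a_n^\pm\Big(e^{\pm iu/n}-1\mp\frac{iu}{n}\Big)\longrightarrow\Psi(u).
\]
It follows that $X^{(n)}_1\to X_1$ in law. By Skorokhod's theorem on random walks \cite{S} (see also \cite[Chapter VII]{JS}), this implies that $X^{(n)}\to X$ in law for the $J_1$ topology. By the Skorokhod representation theorem, we may assume that the convergence is almost sure. Property (i) then holds by \cite[Proposition VI.2.1]{JS}.

For (ii), split each step $\xi^{(n)}/n$ into the part that comes from $\Pi$ on $\{|z|>1\}$ and the rest. The positive part of the former has mean at most $h_n\int_{(1,\infty)}z\,\Pi(\ud z)$. The latter has mean $h_n\mu$ and second moment at most
\[
h_n\Big(\int_{\{|z|\leq1\}}z^2\,\Pi(\ud z)+\frac{a_n^++a_n^-}{n^2}\Big)=O(h_n).
\]
Doob's inequality now gives (ii). \qed

\subsection{Proof of Proposition \ref{prop_stability}}\label{app_stability}
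We work on the space of Proposition \ref{prop_walks}, and fix an outcome for which its property (i) holds and $X$ has no jump at a point of $S$. Write $L:=L^b$, and let $L^n$ and $\tau_n$ be the dividend process and the time of ruin of the $n$-th walk. Both $L$ and $L^n$ are defined by \eqref{barrier} at all times, including after ruin.

Let $t>0$. Choose times that attain the supremum defining $L^n_t$, and pass to a convergent subsequence. The first condition in \eqref{epi} gives
\[
\limsup_nL^n_t\leq\sup_{s\leq t}\big(x+(X_s\vee X_{s-})-b(s)\big)^+=L_t .
\]
The equality holds because a jump time $s$ with $b(s)<\infty$ is not in $S$, and so can be approached from the left as in Lemma \ref{lem_barrier}. The second condition in \eqref{epi} gives
\[
\liminf_nL^n_t\geq\sup_{s\in S,\,s<t}\big(x+X_s-b(s)\big)^+=L_{t-},
\]
where an empty supremum is zero. Thus $L^n_t\to L_t$ at every continuity point $t>0$ of $L$. At such a point, integration by parts yields
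\begin{equation}\label{conv_int}
\int_{[0,t]}e^{-qs}\,\ud L^n_s\longrightarrow\int_{[0,t]}e^{-qs}\,\ud L_s .
\end{equation}

Fix $T>0$ and let $D_n(T):=\int_{[0,\tau_n\wedge T]}e^{-qs}\,\ud L^n_s$. We claim that $\limsup_nD_n(T)\leq D^b$. If $\tau=\infty$, this follows from \eqref{conv_int} with any continuity point $t>T$. If $\tau<\infty$, the right-continuity of $U$ provides times $t>\tau$, arbitrarily close to $\tau$, at which $U_t<0$ and both $X$ and $L$ are continuous. For each such $t$, we have $\tau_n\leq t$ for large $n$. The claim then follows from \eqref{conv_int} by letting $t\downarrow\tau$.

Finally, Proposition \ref{prop_walks} (ii) gives a constant $C'$, independent of $n$ and $T$, such that
\[
\E[D_n-D_n(T)]\leq\int_T^\infty qe^{-qs}\,\E[L^n_s]\,\ud s\leq C'(1+T)e^{-qT}.
\]
By the claim and Fatou's lemma,
\[
\E\big[e^{-\gamma D^b}\big]\leq\liminf_n\E\big[e^{-\gamma D_n(T)}\big]\leq\liminf_n\E\big[e^{-\gamma D_n}\big]+\gamma C'(1+T)e^{-qT}.
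\]
It remains to let $T\to\infty$. \qed

\end{document}
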